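\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title[Schreier Families and Minimal Subspaces]{A Schreier Growth Condition
That Characterizes Banach Spaces Without Minimal Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Tsirelson's space, the isomorphism type of a block subspace restricts the
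speed at which the supports of its basis move to infinity. We show that this
phenomenon is the only obstruction to minimality. A Banach space with a basis
contains either a minimal subspace or a block subspace in which, for one
countable ordinal $\alpha$, no embedding can speed up a block sequence by more
than one set of the Schreier family $\cS_\alpha$. The ordinal cannot be
bounded. We also prove that a growth condition of this kind is equivalent to
continuous tightness of a basis, and we construct a tight basis that is not
continuously tight. This answers a question of Ferenczi and Rosendal.
\end{abstract}
\maketitle

\section{Introduction}

Tsirelson's space \cite{T}, in the form $T$ given to it by Figiel and Johnson
\cite{FJ}, contains neither $c_0$ nor any $\ell^p$. Casazza and Odell
\cite{CO} proved that it does not even contain a \textbf{minimal} space, that
is, one that embeds into all of its infinite dimensional subspaces. Their proof
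rests on the fact that $T$ coincides with its modified version, defined by
Johnson \cite{J}. This coincidence is fragile. For the mixed Tsirelson spaces
of Argyros and Deliyanni \cite{AD} it fails for wide classes of parameters, as
shown in \cite{ADKM} and by Leung and Tang \cite{LT}.

The lack of minimal subspaces in $T$ also has a quantitative side. A block
subspace of $T$ is determined up to isomorphism by the positions of the
supports of its basis \cite{CJT}, and these positions can be moved only by a
limited amount \cite{B}. Here we show that a restriction of this kind is found
inside \emph{every} Banach space without minimal subspaces, and that it is
always expressed by a Schreier family (Theorem \ref{main}). This strengthens
the dichotomy of Ferenczi and Rosendal \cite{FR} between minimal and tight
spaces, and gives a short new proof of it. We also identify the bases that obey
such a restriction without passing to a subspace (Theorem \ref{equiv}). With
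the help of the Casazza--Odell theorem, this leads to a negative answer to the
question in \cite{FR} whether every tight basis is continuously tight (Example
\ref{notct}).

We now fix the notation. For finite $E,F\subseteq\N$, $E<F$ means
$\max E<\min F$. A family of finite subsets of $\N$ is \textbf{hereditary} if
it is closed under subsets, and \textbf{spreading} if it is closed under moving
the elements of a set to the right. A hereditary family is \textbf{compact} in
$2^{\N}$ exactly when no infinite set has all its initial segments in the
family. The Schreier families \cite{AA} have all three properties. The family
$\cS_0$ consists of the sets with at most one element, and $\cS_{\alpha+1}$
consists of the unions of sets $E_1<\dots<E_k$ from $\cS_\alpha$ with
$k\le\min E_1$. For a limit ordinal $\alpha<\omega_1$ one fixes
$\alpha_n\uparrow\alpha$, and $E\in\cS_\alpha$ if $E\in\cS_{\alpha_n}$ for some
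$n\le\min E$. We choose the sequences $(\alpha_n)$ as in \cite{CS}; the choice
is used only in Example \ref{unbounded}.

Write $Ex$ for the restriction of a vector $x$ to a set $E$. For a null
sequence $(\theta_n)$ in $(0,1)$, the \textbf{mixed Tsirelson space}
$T[(\cS_n,\theta_n)_{n=1}^\infty]$ is the completion of $c_{00}$ in the norm
satisfying
\[
\|x\|=\max\Big\{\|x\|_{c_0},\ \sup_n\theta_n\sup\sum_{i=1}^k\|E_ix\|\Big\},
\]
where the inner supremum is over $E_1<\dots<E_k$ with
$\{\min E_i\}_{i=1}^k\in\cS_n$. In the \textbf{modified} space
$T_M[(\cS_n,\theta_n)_{n=1}^\infty]$ the sets $E_i$ need only be disjoint.
Using the single pair $(\cS_\alpha,1/2)$, $\alpha\ge1$, gives a space
$T_\alpha$ and its modified version. Thus $T=T_1$.

Scalars are real. Subspaces are closed and infinite dimensional unless stated
otherwise, and $[\,\cdot\,]$ denotes the closed linear span. Standard facts on
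bases, including the principle of small perturbations, are in \cite{LinT}.
Throughout, $X$ is a Banach space with a normalized basis $(e_n)$. A
\textbf{block sequence} is a sequence of nonzero finitely supported vectors
$y_1<y_2<\cdots$, where the inequalities refer to the supports. The closed span
of an infinite block sequence is a \textbf{block subspace}. We put
$m(y)=\max\supp y$, and $m(\bu)=\{m(u_1),\dots,m(u_k)\}$ for a finite block
sequence $\bu$. If $W$ is a block subspace, $W_{>n}$ is the block subspace of
the vectors in $W$ supported after $n$. For $A\subseteq\N$ let
$X_A=[e_n:n\in A]$.

\begin{definition}
The $n$th \textbf{lag} of a block sequence $\by=(y_i)$ behind a block sequence
$\bz=(z_i)$ is the finite set
\[
L_n(\by,\bz)=\{m(y_i): i\ge n,\ y_i<z_n\}.
\]
Let $\cF$ be a hereditary family. A block subspace $W$ is
\textbf{$\cF$-rigid} if, whenever $\by$ and $\bz$ are block sequences in $W$
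and $[y_i]$ embeds into $[z_i]$, we have $L_n(\by,\bz)\in\cF$ for all large
$n$.
\end{definition}

The lag records the steps that $\by$ has to take, starting from its $n$th term,
to catch up with the $n$th term of $\bz$. The embedding in the definition is
arbitrary, and $\cF$ depends neither on the two sequences nor on the constant
of the embedding.

\section{A Short Survey of Earlier Results}

Gowers \cite{Go} proposed to classify Banach spaces by finding subspaces from a
list of well understood classes. His list separated the minimal spaces from
those without minimal subspaces, but gave no structural description of the
latter. Pelczar \cite{P} showed that a space saturated with subsymmetric
sequences has a minimal subspace, and Ferenczi \cite{F} weakened the
hypothesis.

A description was found by Ferenczi and Rosendal \cite{FR}. Say that finite
intervals $I_1<I_2<\cdots$ are a \textbf{witness} for a Banach space $Y$ if $Y$
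does not embed into $X_A$ whenever $A$ misses infinitely many $I_j$. The basis
$(e_n)$ is \textbf{tight} if every infinite dimensional $Y$ has a witness. Fix
a countable subfield of $\mathbb{R}$ that contains the norm of every finitely
supported vector with coordinates in that field. Call these vectors, and the
sequences and spans formed from them, \textbf{rational}. The basis is
\textbf{continuously tight} if one can assign to each normalized rational block
sequence $\by$ a witness $(I_j(\by))$ for $[y_i]$ so that each $I_j(\by)$ is
determined by some finite initial segment of $\by$. It is proved in \cite{FR}
that a space with a tight basis has no minimal subspace, and that a space
without minimal subspaces contains a continuously tight basic sequence. The
proof uses Gowers' Ramsey theorem, infinite asymptotic games, and a coding
based on the solution of the distortion problem. We shall not use this theorem.

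Tightness does not say where the witnesses lie, and it concerns only targets
whose supports have gaps. Rigidity reads the witnesses off the supports of
$\by$, and it applies to every block subspace as a target. Rosendal \cite{R}
has attached a countable ordinal to continuously tight bases in a different
way: his ordinal bounds the Bourgain index of the attempts to embed $[y_i]$
into $X_A$, and the witnesses remain unspecified. It equals $\omega$ for all
the spaces $T_\alpha$, on which our ordinal is unbounded.

We shall use the following known results.

\begin{description}
\item[(A)] Every Banach space has a subspace that is hereditarily
indecomposable or has an unconditional basis \cite{Go}. A hereditarily
indecomposable space is not isomorphic to a proper subspace of itself
\cite{GM}.

\item[(B)] If $\cF$ and $\cG$ are hereditary and $N\subseteq\N$ is infinite,
there is an infinite $M\subseteq N$ such that either all members of $\cF$
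contained in $M$ belong to $\cG$, or all members of $\cG$ contained in $M$
belong to $\cF$ \cite{Ga}. The Cantor--Bendixson index of $\cS_\alpha$ is
$\omega^\alpha+1$ \cite{AA}.

\item[(C)] The space $T_\alpha$ is reflexive, and there is a constant $B$ with
the following property. If $J_1<J_2<\cdots$ are intervals, $k_j\in J_j$ and
$\supp u_j\subseteq J_j$, then for finite sums
\[
B^{-1}\Big\|\sum u_j\Big\|\le\Big\|\sum\|u_j\|e_{k_j}\Big\|
\le B\Big\|\sum u_j\Big\|.
\]
See \cite{CJT} for $\alpha=1$ and \cite[Proposition 3]{OSZ} in general. By
duality the same inequalities hold in $T_\alpha^*$.

\item[(D)] The norm of $T_\alpha$ is equivalent to its modified version. See
\cite{CO} for $\alpha=1$ and \cite{CS} in general.
\end{description}

Two simple observations relate rigidity to these notions.

\begin{lemma}\label{interlace}
Let $\bu_1<\bv_1<\bu_2<\bv_2<\cdots$ be finite block sequences in $W$ such that
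$\bu_j$ and $\bv_j$ have the same length and $m(\bu_j)\notin\cF$. If the
concatenation $\by$ of the $\bu_j$ is equivalent to the concatenation $\bz$ of
the $\bv_j$, then $W$ is not $\cF$-rigid.
\end{lemma}

\begin{proof}
If $y_n$ is the first term of $\bu_j$, then $L_n(\by,\bz)=m(\bu_j)$.
\end{proof}

\begin{proposition}\label{easy}
If $X$ is $\cF$-rigid for a compact hereditary family $\cF$, then $(e_n)$ is
continuously tight.
\end{proposition}

\begin{proof}
Let $\by$ be a block sequence. Given $I_1<\dots<I_{j-1}$, let $a$ be the first
integer after these intervals. By compactness there is a least $b>a$ with
$\{m(y_i):a\le i\le b\}\notin\cF$. Put $I_j=[a,m(y_b)]$. This interval is
determined by finitely many terms of $\by$.

Suppose that an infinite set $A$ misses infinitely many $I_j$, and let $\bz$
enumerate $(e_k)_{k\in A}$. If $A\cap I_j=\emptyset$ and $z_n$ is the first
term after $I_j$, then $n\le a$. Hence $L_n(\by,\bz)$ contains
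$\{m(y_i):a\le i\le b\}$ and is not in $\cF$. This happens for infinitely many
$n$, so $[y_i]$ does not embed into $X_A$.
\end{proof}

\section{Extension Systems}

In this section and the next, $V,W,Y,Z$ denote rational block subspaces and $F$
denotes a finite dimensional rational subspace. We write $V\le W$ for
inclusion, and $V\le^*W$ if $V_{>n}\le W$ for some $n$. Every sequence
$W_0\ge W_1\ge\cdots$ has a \textbf{diagonal}, that is, a $V\le W_0$ with
$V\le^*W_k$ for all $k$.

A \textbf{germ} consists of an integer $K\ge1$, called its constant, and a
linear map $s$ from a finite dimensional rational subspace into $X$ that takes
rational vectors to rational vectors and satisfies
\[
K^{-1}\|x\|\le\|sx\|\le K\|x\|,\qquad x\in\dom s.
\]
The domain may be $\{0\}$. The set $\Gamma$ of germs is countable. A germ $t$
\textbf{extends} $s$ if it has the same constant and extends $s$ as a map. The
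union of an increasing chain of germs extends to an embedding of the closure of
its domain.

\begin{definition}
Let $P\subseteq\Gamma$. A germ $s$ \textbf{sends $F$ along $Z$ in $P$} if for
every $n$ some $t\in P$ extends $s$ and satisfies $F\subseteq\dom t$ and
$t(F)\subseteq Z_{>n}$. We call $P$ an \textbf{extension system} for $W$ if for
each $s\in P$ there is $Y\le W$ such that $s$ sends every $F\subseteq Y$ along
$W$ in $P$.
\end{definition}

The relation ``$s$ sends $F$ along $Z$ in $P$'' persists when $F$ decreases,
when $P$ increases, and when $Z$ increases in the sense of $\le^*$. So the
union $P(W)$ of all extension systems for $W$ is an extension system, possibly
empty. Passing from $Y$ to a tail shows that $P(V)\subseteq P(W)$ if
$V\le^*W$.

The next lemma is the usual diagonalization behind dichotomies of this type;
compare \cite{Go,P,R}.

\begin{lemma}\label{stab}
Let $\Phi$ assign subsets of a countable set to rational block subspaces so
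that $V\le^*V'$ implies $\Phi(V)\subseteq\Phi(V')$. Every $W$ contains a $V$
such that $\Phi(V')=\Phi(V)$ for all $V'\le V$.
\end{lemma}

\begin{proof}
List the countable set as $(c_k)$ and let $W_0=W$. Choose $W_k\le W_{k-1}$ with
$c_k\notin\Phi(W_k)$ if this is possible, and otherwise put $W_k=W_{k-1}$. Let
$V$ be a diagonal. If $c_k\in\Phi(V)$, then $c_k\in\Phi(W_k)$, and so
$c_k\in\Phi(Z)$ for all $Z\le W_{k-1}$. Any $V'\le V$ has a tail contained in
$W_{k-1}$. Hence $c_k\in\Phi(V')$.
\end{proof}

\begin{proposition}\label{minimal}
If $P(W)\ne\emptyset$ for every $W$, then $X$ has a minimal subspace.
\end{proposition}

\begin{proof}
By \textbf{(A)} and a small perturbation, there is a $W$ that is hereditarily
indecomposable or whose block basis is unconditional. Either property passes to
block subspaces. By Lemma \ref{stab}, we may assume that $P(V)$ is the same
nonempty set $P$ for all $V\le W$. By the same lemma, we may then assume that
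\begin{equation}\label{indep}
\{(s,F): s\text{ sends $F$ along $Z$ in $P$}\}
\text{ is the same for all }Z\le W.
\end{equation}
List $P$ as $(s_k)$ and put $Y_0=W$. Since $P$ is an extension system for
$Y_{k-1}$, there is $Y_k\le Y_{k-1}$ such that $s_k$ sends every
$F\subseteq Y_k$ along $Y_{k-1}$ in $P$. Let $Y$ be a diagonal of $(Y_k)$. In
view of \eqref{indep}, every $s\in P$ has an integer $n(s)$ with the following
property.
\begin{description}
\item[$(*)$] For all $F\subseteq Y_{>n(s)}$ and all $Z\le W$, some $t\in P$
extends $s$ and satisfies $F\subseteq\dom t$ and $t(F)\subseteq Z$.
\end{description}
Fix $s\in P$ and put $r_{-1}=r_0=s$. In both arguments below we choose
$r_j\in P$ extending $r_{j-2}$. The odd and the even terms then form two
chains.

First take a nonzero rational $x_1\in Y_{>n(s)}$. Suppose that $r_{j-1}$ and
$x_j\in Y_{>n(r_{j-2})}$ have been chosen. Apply $(*)$ to $r_{j-2}$, $F=[x_j]$
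and $Z=Y_{>n}$, where $n=\max\{m(x_j),n(r_{j-1})\}$. This gives $r_j$, and we
put $x_{j+1}=r_jx_j$. Then $(x_j)$ is a block sequence. The odd chain shows
that $(x_{2j-1})$ is equivalent to $(x_{2j})$, and the even chain that
$(x_{2j})$ is equivalent to $(x_{2j+1})$. Thus $[x_{2j-1}]$ is isomorphic to a
proper subspace of itself. By \textbf{(A)}, $W$ is not hereditarily
indecomposable. So its block basis is unconditional.

We now show that $Y'=Y_{>n(s)}$ embeds into an arbitrary $Z\le W$. The
splitting into odd and even blocks is modelled on the proof in \cite{CJT} that
$T^*$ is minimal. Let $(y_i)$ be the block basis of $Y'$, and let $Z^1$ and
$Z^0$ be spanned by the odd and the even terms of the block basis of $Z$. We
choose consecutive intervals $J_1<J_2<\cdots$ covering $\N$, together with the
germs $r_j$. At step $j$ the germ $r_{j-1}$ is known. Take $J_j$ so long that
$y_i\in Y_{>n(r_{j-1})}$ for all $i>\max J_j$. The space $F_j=[y_i:i\in J_j]$
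lies in $Y_{>n(r_{j-2})}$, by the previous step or, for $j=1$, by the
definition of $Y'$. So $(*)$ gives $r_j$ with $r_j(F_j)\subseteq Z^{j\bmod2}$.

The two chains embed $[F_j:j\text{ odd}]$ into $Z^1$ and $[F_j:j\text{ even}]$
into $Z^0$. By unconditionality, $Y'$ is the direct sum of these two spaces and
$Z=Z^1\oplus Z^0$. Hence $Y'$ embeds into $Z$. Every subspace of $Y'$ contains
an isomorphic copy of some $Z\le W$, so $Y'$ is minimal.
\end{proof}

\begin{proposition}\label{ctempty}
If $(e_n)$ is continuously tight, then $P(X)=\emptyset$.
\end{proposition}

\begin{proof}
Let $\by\mapsto(I_j(\by))$ be as in the definition, and suppose that
$s_0\in P(X)$. We construct a chain $(s_k)$ in $P(X)$, integers
$j_1<j_2<\cdots$, and finite normalized rational block sequences $\by^k$ in
$\dom s_k$, each properly extending the previous one. Let $\by^0$ be empty.

At step $k$, take $Y$ such that $s_{k-1}$ sends every $F\subseteq Y$ along $X$
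in $P(X)$. Continue $\by^{k-1}$ to an infinite block sequence $\by'$ by a tail
of the normalized block basis of $Y$. Choose $j_k$ so large that
$I=I_{j_k}(\by')$ lies after the supports of all vectors in the range of
$s_{k-1}$. Let $\by^k$ be an initial segment of $\by'$ that is longer than
$\by^{k-1}$ and determines $I$. Choose $s_k\in P(X)$ extending $s_{k-1}$ and
mapping the new terms of $\by^k$ into $X_{>\max I}$.

Let $\by$ be the union of the $\by^k$. The chain $(s_k)$ gives an embedding of
$[y_i]$. The images of the terms added at step $k$ are supported strictly
between $I_{j_k}(\by)$ and $I_{j_{k+1}}(\by)$. Thus $(I_j(\by))$ is not a
witness for $[y_i]$, a contradiction.
\end{proof}

\section{Main Construction}

Throughout this section we fix $W$ with $P(W)=\emptyset$. We shall construct a
compact family $\cF$ for which $W$ is $\cF$-rigid. The absence of extension
systems gives each germ an ordinal rank, and the rank drops when a long enough
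block sequence is mapped far enough out. Compactness arguments turn both
requirements into a condition on supports alone. An embedding with infinitely
many lags outside $\cF$ then yields an infinite decreasing sequence of
ordinals.

Let $\Gamma_0=\Gamma$. Let $\Gamma_{\xi+1}$ consist of those $s\in\Gamma_\xi$
for which there is $Y\le W$ such that $s$ sends every $F\subseteq Y$ along $W$
in $\Gamma_\xi$. Take intersections at limit ordinals. This decreasing sequence
stabilizes at an extension system for $W$, hence at the empty set. Define
$\rho(s)$ to be the ordinal $\xi$ with
$s\in\Gamma_\xi\setminus\Gamma_{\xi+1}$.

A finite rational block sequence $\bu$ in $W$ \textbf{lowers} $s$ if there is
an integer $N(s,\bu)$ such that $\rho(t)<\rho(s)$ for every germ $t$ that
extends $s$, is defined on the terms of $\bu$, and maps them into
$W_{>N(s,\bu)}$. We fix one such integer for each such pair.

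\begin{lemma}\label{lower}
For each germ $s$, every infinite rational block sequence in $W$ has an initial
segment that lowers $s$.
\end{lemma}

\begin{proof}
Let $Y$ be the span of the sequence and let $\xi=\rho(s)$. Since
$s\notin\Gamma_{\xi+1}$, there are $F\subseteq Y$ and $N$ such that no
extension of $s$ in $\Gamma_\xi$ is defined on $F$ and maps it into $W_{>N}$.
Take an initial segment whose span contains $F$.
\end{proof}

For each $k$, choose a finite set $R_k$ of rational vectors $u\in W$ with
$m(u)=k$ so that the following holds: if $x\in W$, $\|x\|=1$ and $m(x)=k$, then
some $u\in R_k$ satisfies
\begin{equation}\label{net}
\supp u=\supp x\quad\text{and}\quad\|u-x\|\le2^{-k}.
\end{equation}
This is possible because there are finitely many supports to consider and the
unit vectors with a given support form a totally bounded set. Put
$R=\bigcup_kR_k$. For a germ $s$, let $\cG_s$ consist of the empty set and the
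sets $m(\bu)$, where $\bu$ is a finite block sequence in $R$ none of whose
subsequences lowers $s$.

\begin{lemma}\label{Gs}
Each family $\cG_s$ is hereditary and compact.
\end{lemma}

\begin{proof}
It is hereditary by definition. Suppose that all initial segments of
$\{k_1<k_2<\cdots\}$ belong to $\cG_s$. Consider the block sequences
$(u_i)_{i=1}^r$ with $u_i\in R_{k_i}$ that have no subsequence lowering $s$.
They form an infinite, finitely branching tree. By K\"onig's lemma the tree has
an infinite branch, contrary to Lemma \ref{lower}.
\end{proof}

List $\Gamma$ as $(s_k)$. For $l\in\N$, let $h(l)$ be an upper bound for the
numbers $N(s_k,\bu)$, where $k\le l$ and $\bu$ is a block sequence in $R$ that
lowers $s_k$ and is supported in $[1,l]$. There are only finitely many such
pairs.

Call a finite set $L\subseteq\N$ \textbf{long} if it has elements $p,q$ and
subsets $B_1,\dots,B_r$, $r\ge1$, such that
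\begin{description}
\item[(i)] $p<B_1<\dots<B_r<q$, and each $B_i$ has exactly $p$ elements;
\item[(ii)] if $b_i\in B_i$ for $1\le i\le r$, then
$\{b_1,\dots,b_r\}\notin\bigcup_{k\le p}\cG_{s_k}$;
\item[(iii)] $q\ge h(\max B_r)$.
\end{description}
Let $\cF$ be the family of finite sets that are not long.

\begin{lemma}\label{Fcompact}
The family $\cF$ is hereditary and compact.
\end{lemma}

\begin{proof}
A finite superset of a long set is long, so $\cF$ is hereditary. Let $M$ be
infinite. Put $p=\min M$ and cut $M\setminus\{p\}$ into sets $B_1<B_2<\cdots$
of size $p$. By Lemma \ref{Gs}, $\cG=\bigcup_{k\le p}\cG_{s_k}$ is hereditary
and compact. If \textbf{(ii)} failed for every $r$, K\"onig's lemma would give
an infinite set with all its initial segments in $\cG$. So \textbf{(ii)} holds
for some $r$. A sufficiently large $q\in M$ satisfies \textbf{(i)} and
\textbf{(iii)}. Thus $M$ has a long initial segment.
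\end{proof}

\begin{lemma}\label{step}
Let $\by$ and $\bz$ be block sequences in $W$, not necessarily rational, and
let $U:[y_i]\to[z_i]$ be a linear operator. Suppose that $L_n(\by,\bz)$ is
long. Then there are a normalized block sequence $(x_i)_{i=1}^r$ in
$[y_i:i\ge n]$ and rational vectors $u_i,v_i$ such that
\begin{equation}\label{close}
\supp u_i=\supp x_i,\qquad\|u_i-x_i\|\le2^{-m(x_i)},\qquad
\|v_i-Ux_i\|\le2^{-m(x_i)},
\end{equation}
and such that $\rho(t)<\rho(s_k)$ whenever $k\le n$ and $t$ is a germ that
extends $s_k$ and satisfies $tu_i=v_i$ for all $i$.
\end{lemma}

\begin{proof}
Take $p,q,B_1,\dots,B_r$ in $L_n(\by,\bz)$ satisfying
\textbf{(i)}--\textbf{(iii)}. Since $m(y_l)\ge l$ for all $l$, we have
$p\ge n$. The space $[y_l:m(y_l)\in B_i]$ has dimension $p>n-1$. It therefore
contains a unit vector $x_i$ for which the first $n-1$ coordinates of $Ux_i$
with respect to $\bz$ vanish. Then $m(x_i)\in B_i$ and $x_1<\dots<x_r$. Since
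$z_n$ is supported after $q$, we also have $Ux_i\in W_{>q}$. Choose $u_i\in R$
by \eqref{net}, and choose a rational $v_i\in W_{>q}$, so that \eqref{close}
holds.

Let $k\le n$. By \textbf{(ii)}, $\{m(u_1),\dots,m(u_r)\}\notin\cG_{s_k}$. So
some subsequence $\bu$ of $(u_i)$ lowers $s_k$. By \textbf{(iii)},
$N(s_k,\bu)\le h(\max B_r)\le q$. A germ $t$ as in the statement thus maps the
terms of $\bu$ into $W_{>N(s_k,\bu)}$, and hence $\rho(t)<\rho(s_k)$.
\end{proof}

\begin{theorem}\label{construction}
If $P(W)=\emptyset$, then $W$ is $\cF$-rigid for a compact hereditary family
$\cF$.
\end{theorem}

\begin{proof}
Let $\cF$ be the family of Lemma \ref{Fcompact}. Suppose that $\by,\bz$ are
block sequences in $W$, that $U:[y_i]\to[z_i]$ is an embedding, and that
$L_n(\by,\bz)$ is long for infinitely many $n$. Choose $K\in\N$ and
$0<\delta<1$ such that
\[
\frac2K\|x\|\le\|Ux\|\le\frac K2\|x\|\quad(x\in[y_i]),\qquad
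\frac{2/K-\delta}{1+\delta}\ge\frac1K,\qquad
\frac{K/2+\delta}{1-\delta}\le K.
\]
Let $C$ be the basis constant of $(e_n)$, and take $n_0$ with
$4C\,2^{-n_0}\le\delta$.

Let $(x_i)$ be any finite normalized block sequence in $[y_i:i\ge n_0]$, and
let $u_i,v_i$ be rational vectors satisfying \eqref{close}. If
$x=\sum a_ix_i$, then $|a_i|\le2C\|x\|$. The integers $m(x_i)$ are distinct and
at least $n_0$. Hence
\[
\Big\|\sum a_iu_i-x\Big\|\le\delta\|x\|\quad\text{and}\quad
\Big\|\sum a_iv_i-Ux\Big\|\le\delta\|x\|.
\]
It follows that $u_i\mapsto v_i$ defines a germ with constant $K$.

We construct a chain $(t_j)$ of germs of this form. Let $t_0$ have domain
$\{0\}$ and constant $K$. Given $t_j=s_k$, choose $n\ge\max\{k,n_0\}$ such that
$L_n(\by,\bz)$ is long and $y_n$ comes after all the vectors $x_i$ used so far.
Append the vectors supplied by Lemma \ref{step}. By the preceding paragraph,
this defines a germ $t_{j+1}$ that extends $t_j$. By Lemma \ref{step},
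$\rho(t_{j+1})<\rho(t_j)$. We obtain an infinite decreasing sequence of
ordinals, which is impossible.
\end{proof}

\section{Main Results}

From now on block subspaces are not assumed to be rational. The first theorem
involves no passage to subspaces.

\begin{theorem}\label{equiv}
For a Banach space $X$ with a normalized basis, the following are equivalent.
\begin{enumerate}
\item The basis is continuously tight.
\item $X$ has no nonempty extension system.
\item $X$ is $\cF$-rigid for some compact hereditary family $\cF$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$ are
Proposition \ref{ctempty}, Theorem \ref{construction} and Proposition
\ref{easy}, respectively.
\end{proof}

\begin{theorem}\label{main}
A Banach space $X$ with a basis has no minimal subspace if and only if every
block subspace of $X$ contains a block subspace that is $\cS_\alpha$-rigid for
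some $\alpha<\omega_1$.
\end{theorem}

\begin{proof}
Suppose that $X$ has no minimal subspace, and let $V=[v_n]$ be a block
subspace. Apply Proposition \ref{minimal} and Theorem \ref{construction} to $V$
with its own normalized basis. We obtain a block subspace $W=[w_n]$ of $V$ that
is rigid for a compact hereditary family when supports are computed from
$(v_n)$. Let $\cF$ be the image of this family under the increasing map
$n\mapsto m(v_n)$. Then $\cF$ is compact and hereditary, and $W$ is $\cF$-rigid
in $X$.

Since $\cF$ is countable and compact, there is $\alpha<\omega_1$ such that
$\omega^\alpha$ exceeds its Cantor--Bendixson index. If $M$ is infinite, the
members of $\cS_\alpha$ contained in $M$ include a homeomorphic copy of
$\cS_\alpha$, because $\cS_\alpha$ is spreading. So they cannot all belong to
$\cF$. By \textbf{(B)}, there is an infinite $M\subseteq\{m(w_n):n\in\N\}$ such
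that every member of $\cF$ contained in $M$ belongs to $\cS_\alpha$. All lags
of block sequences in $[w_n:m(w_n)\in M]$ are subsets of $M$. This block
subspace is therefore $\cS_\alpha$-rigid.

Conversely, if $X$ has a minimal subspace, then it has a minimal block subspace
$V$. Let $W=[w_n]$ be a block subspace of $V$, and let $\alpha<\omega_1$.
Choose $k_1<k_2<\cdots$ with $\{m(w_i):n\le i<k_n\}\notin\cS_\alpha$ for all
$n$. These sets are the lags of $(w_n)$ behind $(w_{k_n})$, and $W$ embeds into
$[w_{k_n}]$. Thus $W$ is not $\cS_\alpha$-rigid.
\end{proof}

Together with Proposition \ref{easy}, Theorem \ref{main} contains the dichotomy
of \cite{FR}. It also gives criteria for the existence of a minimal subspace in
which no single space is required to embed everywhere.

\begin{corollary}
Each of the following conditions implies that $X$ has a minimal subspace.
\begin{enumerate}
\item For every $\alpha<\omega_1$, every block subspace contains sequences as
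in Lemma \ref{interlace} with $\cF=\cS_\alpha$.
\item For every block subspace $W$ there is a strictly increasing
$g:\N\to\N$ such that each block subspace of $W$ contains an isomorphic copy of
some block subspace $[y_i]$ of $W$ with $m(y_i)\le g(i)$ for all $i$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{main} it is enough to show that no block subspace $W$ is
$\cS_\alpha$-rigid. Under (1) this is Lemma \ref{interlace}. Under (2), choose
$k_n$ with $\{g(i):n\le i\le k_n\}\notin\cS_\alpha$, and choose a block
sequence $\bz$ in $W$ with $z_n$ supported after $g(k_n)$. Some $[y_i]$ as in
(2) embeds into $[z_i]$. The lag $L_n(\by,\bz)$ contains
$\{m(y_i):n\le i\le k_n\}$. This set is not in $\cS_\alpha$, since
$\cS_\alpha$ is spreading.
\end{proof}

A subsymmetric block sequence supplies the sequences in (1) for all $\alpha$,
so (1) extends Pelczar's theorem \cite{P}.

For the modified spaces one need not pass to a subspace. The local argument in
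the next proof is that of \cite{CO,DFKO}; see also \cite{FR}.

\begin{proposition}\label{modified}
Each of the spaces $T_M[(\cS_n,\theta_n)_{n=1}^\infty]$ and $T_\alpha$ is
$\cF$-rigid for some compact hereditary family $\cF$, and has no minimal
subspace.
\end{proposition}

\begin{proof}
Let $X$ be one of these spaces. It is reflexive, by \cite{ADKM} or
\textbf{(C)}. By the definition of the norm or by \textbf{(D)}, there is $c>0$
such that
\begin{equation}\label{strong}
\Big\|\sum_{i=1}^nx_i\Big\|\ge c\sum_{i=1}^n\|x_i\|
\quad\text{for disjointly supported }x_1,\dots,x_n\in X_{>n}.
\end{equation}
Suppose that $P(X)\ne\emptyset$. Then the finite dimensional subspaces of some
block subspace $Y$ embed uniformly into all the spaces $X_{>n}$. A
$d$-dimensional subspace of a space with a $1$-unconditional basis is
$2$-isomorphic to a subspace of the span of at most $N(d)$ disjointly supported
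vectors, where $N(d)$ depends only on $d$. By \eqref{strong}, $Y$ is crudely
finitely representable in $\ell^1$, and so it embeds into $L^1$. By Aldous'
theorem \cite{Al}, $Y$ contains some $\ell^p$. Now \eqref{strong} forces $p=1$,
contrary to reflexivity. So $P(X)=\emptyset$ and Theorem \ref{equiv} applies.
The last paragraph of the proof of Theorem \ref{main}, with $\cF$ in place of
$\cS_\alpha$, shows that there is no minimal subspace.
\end{proof}

We close with two examples. The first shows that no countable ordinal serves
for all spaces in Theorem \ref{main}. We have not determined exactly which
ordinals can occur as the least admissible one.

\begin{example}\label{unbounded}
For $1\le\alpha<\omega_1$, the space $T_\alpha$ has no minimal subspace and no
$\cS_\alpha$-rigid block subspace.
\end{example}

\begin{proof}
The first assertion is in Proposition \ref{modified}. Let $(w_i)$ be a
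normalized block sequence. Choose intervals $A_1<A_1'<A_2<A_2'<\cdots$ with
$|A_j'|=|A_j|$, where $A_j$ is the shortest interval with its left endpoint for
which $\{m(w_i):i\in A_j\}\notin\cS_\alpha$.

Let $A$ be $A_j$ or $A_j'$. By the choice of $A_j$ and the spreading property,
the set $\{\min\supp w_i:i\in A,\ i>\min A\}$ belongs to $\cS_\alpha$. Hence
\[
\frac13\sum_{i\in A}|a_i|\le\Big\|\sum_{i\in A}a_iw_i\Big\|
\le\sum_{i\in A}|a_i|.
\]
Apply \textbf{(C)} with $J_j$ the smallest interval containing the supports of
the $w_i$, $i\in A_j\cup A_j'$. It shows that $(w_i)_{i\in\bigcup A_j}$ and
$(w_i)_{i\in\bigcup A_j'}$ are equivalent. By Lemma \ref{interlace}, $[w_i]$ is
not $\cS_\alpha$-rigid.
\end{proof}

The second example shows that continuous tightness cannot be replaced by
tightness in Theorem \ref{equiv}. It needs a variant of the argument used in
\cite{FR} for Tsirelson's space. Let $2\le q<\infty$, and let
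$(\varepsilon_i)$ be independent random signs. Denote by $C_{q,n}(Y)$ the least
constant $C$ such that
\[
\Big(\sum_{i=1}^n\|y_i\|^q\Big)^{1/q}\le
C\,\mathbb{E}\Big\|\sum_{i=1}^n\varepsilon_iy_i\Big\|,
\qquad y_1,\dots,y_n\in Y.
\]
Thus $Y$ has cotype $q$ exactly when $\sup_nC_{q,n}(Y)<\infty$.

\begin{lemma}\label{cotype}
Suppose that $C=\sup_nC_{q,n}(X_{>n})<\infty$ and that $Y$ does not have cotype
$q$. Then one sequence of intervals is a witness for all finite codimensional
subspaces of $Y$.
\end{lemma}

\begin{proof}
A subspace $Y'$ of $Y$ of codimension at most $d$ is the kernel of a projection
of rank at most $d$ and norm at most $d+1$. Consequently
$C_{q,n}(Y)\le\kappa_d\,C_{q,n}(Y')$, where $\kappa_d$ depends only on $d$.
Given $I_1<\dots<I_{j-1}$, let $a$ be the first integer after these intervals.
Choose $n>a$ with $C_{q,n}(Y)>j\kappa_{a+j}$, and put $I_j=[a,n]$.

Let $U$ embed a subspace of $Y$ of codimension $d$ into $X_A$. Suppose that
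$j\ge d$ and $A\cap I_j=\emptyset$. Then $U$ maps a subspace $Y'$ of
codimension at most $a+j$ in $Y$ into $X_{>n}$. Hence
$j<C_{q,n}(Y')\le C\|U\|\|U^{-1}\|$. So $A$ misses only finitely many $I_j$.
\end{proof}

\begin{example}\label{notct}
There is a normalized $1$-unconditional basis that is tight but not
continuously tight.
\end{example}

\begin{proof}
Products and powers of sequences are taken coordinatewise. Let $Q$ be the set
of nonnegative elements of the unit ball of $T^*$, and let $B$ be the constant
in \textbf{(C)} for $T$. By \textbf{(D)}, after increasing $B$ we have
\begin{equation}\label{max}
\Big\|\max_{i\le n}w_i\Big\|_{T^*}\le B
\quad\text{if $w_1,\dots,w_n\in Q$ are supported after $n$.}
\end{equation}
Indeed, the maximum equals $\sum_iE_iw_i$ for suitable disjoint sets $E_i$
after $n$, and $\sum_i\|E_ix\|_T$ is at most twice the modified norm of $x$.

\smallskip\noindent\emph{The space.}
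Let $H$ be the completion of $c_{00}$ in the norm
\[
\|x\|_H=\sup_{w\in Q}\|w^{1/4}x\|_{\ell^2}.
\]
This norm is $4$-concave, that is,
\begin{equation}\label{concave}
\sum_i\|x_i\|_H^4\le\Big\|\Big(\sum_ix_i^4\Big)^{1/4}\Big\|_H^4.
\end{equation}
To see this, assume that the numbers $\lambda_i=\|x_i\|_H^4$ add up to $1$.
Let $w_i\in Q$ attain the norm of $x_i\in c_{00}$, and put
$w=\sum\lambda_iw_i\in Q$. By the Cauchy--Schwarz inequality,
$\sum_i(\lambda_iw_i)^{1/2}x_i^2\le w^{1/2}(\sum_ix_i^4)^{1/2}$. The
coordinates of the left side add up to $\sum\lambda_i=1$, which gives
\eqref{concave}.

Let $D_k$ be the interval $[4^k,2\cdot4^k)$, $k\ge1$. Partition the rest of
$\N$ into infinitely many infinite sets $C_1,C_2,\dots$. We call the sets $C_k$
and $D_k$ \textbf{colours}. Let $\tau_kx$ be the vector $D_kx$ translated to
the interval $[1,4^k]$. Define
\[
|x|^4=\sum_k\|C_kx\|_{\ell^2}^4+\sum_k\|\tau_kx\|_H^4
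\qquad\text{and}\qquad
\|x\|=\sup_{w\in Q}|w^{1/4}x|.
\]
Let $X$ be the completion of $c_{00}$ in $\|\cdot\|$. Its unit vector basis is
normalized and $1$-unconditional. The norm $|\cdot|$ satisfies
\eqref{concave}, because $\ell^2$ and $H$ do. On each $C_k$ the norms of $X$
and $H$ agree, and on a finite union of the $C_k$ they are equivalent. Since
$\frac12\mathbf{1}_{D_k}\in Q$,
\begin{equation}\label{Dk}
2^{-1/4}\|\tau_kx\|_H\le\|x\|\le\|\tau_kx\|_H
\quad\text{if }\supp x\subseteq D_k.
\end{equation}

Suppose that $J_1<J_2<\cdots$ are intervals, $k_j\in J_j$,
$\supp x_j\subseteq J_j$, and no colour meets the supports of two different
$x_j$. We claim that, for finite sums,
\begin{equation}\label{sum}
B^{-1}\Big\|\sum\|x_j\|^4e_{k_j}\Big\|_T\le\Big\|\sum x_j\Big\|^4
\le B\Big\|\sum\|x_j\|^4e_{k_j}\Big\|_T.
\end{equation}
For $w\in Q$ we have
\[
\Big|w^{1/4}\sum x_j\Big|^4=\sum|w^{1/4}x_j|^4\le\sum\|J_jw\|_{T^*}\|x_j\|^4,
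\]
and $\sum\|J_jw\|_{T^*}e_{k_j}\in BQ$ by \textbf{(C)}. This proves the upper
bound. For the lower bound, choose $w_j\in Q$ supported in $J_j$ and attaining
$\|x_j\|$. Whenever $\sum b_je_{k_j}\in Q$, the vector $w=B^{-1}\sum b_jw_j$
belongs to $Q$ by \textbf{(C)}, and
$|w^{1/4}\sum x_j|^4=B^{-1}\sum b_j\|x_j\|^4$. Take the supremum over $(b_j)$.

\smallskip\noindent\emph{The basis is not continuously tight.}
Let $\cF$ be compact and hereditary. Choose finite sets $A_j\subseteq C_j$ with
$A_j\notin\cF$, and integers $l_j$, such that
\[
A_1<D_{l_1}<A_2<D_{l_2}<\cdots.
\]
Then $A_j\subseteq[1,4^{l_j}]$. Let $\bu_j=(e_n)_{n\in A_j}$, and let $\bv_j$
be the sequence of unit vectors in $D_{l_j}$ that $\tau_{l_j}$ maps onto
$\bu_j$. By \eqref{Dk}, $\bu_j$ and $\bv_j$ are $2^{1/4}$-equivalent. Apply
\eqref{sum}, with $J_j=[\min A_j,\max D_{l_j}]$, to each of the two
concatenations. It shows that they are equivalent. By Lemma \ref{interlace},
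$X$ is not $\cF$-rigid. As $\cF$ was arbitrary, Theorem \ref{equiv} shows that
the basis is not continuously tight.

\smallskip\noindent\emph{Cotype of the tails.}
Let $x_1,\dots,x_n\in c_{00}$ be supported after $n$. Choose $w_i\in Q$
supported after $n$ and attaining $\|x_i\|$, and put $w=\max_iw_i$. By the
$4$-concavity of $|\cdot|$ and \eqref{max},
\[
\sum_i\|x_i\|^4\le\sum_i|w^{1/4}x_i|^4
\le\Big|w^{1/4}\Big(\sum_ix_i^4\Big)^{1/4}\Big|^4
\le B\Big\|\Big(\sum_ix_i^2\Big)^{1/2}\Big\|^4.
\]
In the same way,
$\sum_i\|x_i\|_H^2\le B^{1/2}\|(\sum_ix_i^2)^{1/2}\|_H^2$. By Khintchine's
inequality, applied in each coordinate, the norm of $(\sum_ix_i^2)^{1/2}$ in
either space is at most $\sqrt2$ times the expected norm of
$\sum_i\varepsilon_ix_i$. Therefore
\begin{equation}\label{tails}
\sup_nC_{4,n}(X_{>n})<\infty\quad\text{and}\quad
\sup_nC_{2,n}(H_{>n})<\infty.
\end{equation}

On the other hand, no subspace of $H$ has cotype $2$. Otherwise some normalized
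block sequence $(x_j)$ in $H$ satisfies $c\sum a_j^2\le\|\sum a_jx_j\|_H^2$
with $c>0$. Take intervals $J_1<J_2<\cdots$ containing the supports, and
$k_j\in J_j$. By the Cauchy--Schwarz inequality and \textbf{(C)},
\[
c\sum a_j^2\le\sup_{w\in Q}\sum a_j^2\|J_jw\|_{T^*}^{1/2}
\le\Big(\sum a_j^2\Big)^{1/2}\Big(B\Big\|\sum a_j^2e_{k_j}\Big\|_T\Big)^{1/2}.
\]
So $(e_{k_j})$ spans $\ell^1$ in the reflexive space $T$, which is impossible.

\smallskip\noindent\emph{The basis is tight.}
Let $Y$ be an infinite dimensional Banach space. We may assume that it embeds
into $X$. If $Y$ does not have cotype $4$, it has a witness by \eqref{tails}
and Lemma \ref{cotype}. So suppose that $Y$ has cotype $4$. We claim that if
$Y$ embeds into $X_A$, then a finite codimensional subspace of $Y$ embeds into
$H_A$.

Let $U:Y\to X_A$ be an embedding. Suppose that for no finite union $E$ of
colours is the map $x\mapsto Ex$ bounded below on $UY$. Then we can choose unit
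vectors $y_j\in UY$ and finitely supported $x_j$ with $\|y_j-x_j\|<8^{-j}$,
where $x_{j+1}$ vanishes on every colour that meets $[1,m(x_j)]$. The block
sequence $(x_j)$ is equivalent to $(y_j)$. Its span therefore has cotype $4$,
and $c\sum a_j^4\le\|\sum a_jx_j\|^4$ for some $c>0$. By \eqref{sum}, $T$
contains $\ell^1$, a contradiction. Thus $x\mapsto Ex$ is bounded below on $UY$
for some finite union $E$ of colours. Pass to the finite codimensional subspace
of $UY$ whose vectors vanish on the finite colours in $E$. Its image lies in
$X_A$ and is supported by finitely many $C_k$, where the norms of $X$ and $H$
are equivalent. This proves the claim.

Taking $A=\N$, we see that $Y$ does not have cotype $2$. By \eqref{tails} and
Lemma \ref{cotype}, applied to $H$, there are intervals $I_1<I_2<\cdots$ such
that no finite codimensional subspace of $Y$ embeds into $H_A$ when $A$ misses
infinitely many of them. By the claim, these intervals are a witness for $Y$ in
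$X$.
\end{proof}

\end{document}
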